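\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title[Subschemes of abelian varieties]{Subschemes of abelian varieties and the Eisenbud--Green--Harris problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

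\begin{document}

\begin{abstract}
How few conditions can a subscheme of an abelian variety impose on the general translates of a linear system? We prove that the function counting these conditions obeys an exact analogue of Macaulay's theorem and of the Eisenbud--Green--Harris conjecture, for arbitrary subschemes and polarizations and in every characteristic. This yields a sharp lower bound for the number of conditions, a Castelnuovo lemma for finite subschemes with no general position hypothesis, and a sharp genus bound in all dimensions. The main step is to show that the Eisenbud--Green--Harris statement holds to leading order on every projective variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Castelnuovo theory studies subschemes of projective space that impose few conditions on hypersurfaces. Its numerical basis is Macaulay's description of all Hilbert functions. In their program of higher Castelnuovo theory, Eisenbud--Green--Harris \cite{EGH1,EGH2} conjectured a refinement: an ideal containing a regular sequence of degrees $d_1\le\dots\le d_c$ has the Hilbert function of a monomial ideal containing $x_1^{d_1},\dots,x_c^{d_c}$. In characteristic zero a proof has recently been given in \cite{OAI}.

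On an abelian variety, linear systems are replaced by their general translates. Pareschi--Popa \cite{PP} showed that an indecomposable principally polarized abelian variety of dimension $g$ is a Jacobian if it contains $g+2$ theta-general points imposing only $g+1$ conditions on general $2\Theta$-translates, and that the points then lie on a curve. Gulbrandsen--Lahoz \cite{GL} proved the same for finite subschemes. These theorems concern the smallest possible number of conditions. Here we treat arbitrary subschemes and any number of conditions.

Let $A$ be an abelian variety of dimension $g\ge2$ over an algebraically closed field, and let $L$ be an ample line bundle. The \emph{Hilbert function} $\varphi_Z(x)$ of a subscheme $Z\subset A$ is the number of conditions that $Z$ imposes on a general translate of $L^x$; it extends naturally to rational $x>0$. We say that $Z$ has \emph{numerical type} $(d_1,\dots,d_c)$, where $0<d_1\le\dots\le d_c$ and $0\le c\le g$, if for each $i$ the effective divisors $D\supset Z$ with $d_iL-D$ nef meet in codimension at least $i$. Every subscheme of a complete intersection of divisors of classes $d_1L,\dots,d_cL$ has this type. Put $d_i=\infty$ for $i>c$. A \emph{profile} is a nonincreasing function $t\colon[0,\infty)\to[0,d_1]$, and its volume function is
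\begin{equation}\label{eq:V}
V_t(x)=\vol\bigl\{a\in\RR_{\ge0}^g \;\big|\; |a|\le x,\ a_1\le t(|a|),\ a_i\le d_i\text{ for }i\ge2\bigr\},
\end{equation}
where $|a|=a_1+\dots+a_g$. We write $V_\delta$ when $t$ is the constant $\delta$.

\begin{thm}\label{thm}
Let $Z\subset A$ be a closed subscheme of numerical type $(d_1,\dots,d_c)$.
\begin{enumerate}
\item \textbf{Macaulay:} There is a profile $t$ such that
\[
\varphi_Z(x)=(L^g)\,V_t(x)\quad\text{for all rational }x>0.
\]
\end{enumerate}
Suppose in addition that $Z$ has codimension $c\ge1$. Put $n=g-c$, and define $\delta$ by $(L^n\cdot Z)=\delta\,d_2\cdots d_c\,(L^g)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Castelnuovo:} We have $\delta\le d_1$ and
\[
\varphi_Z(x)\ge(L^g)\,V_\delta(x)\quad\text{for all rational }x>0.
\]
If equality holds for one $x$ with $\delta<x<\delta+d_2+\dots+d_g$, then it holds for all $x$, and $Z$ lies on a divisor of class $\delta L$.
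\item \textbf{Genus bound:} For general $\alpha\in\Pic^0(A)$,
\[
h^n(\O_Z\otimes\alpha)\le\frac{(L^g)}{n!}\int_{[0,\delta]\times[0,d_2]\times\dots\times[0,d_c]}|a|^n\,da .
\]
\end{enumerate}
\end{thm}

A complete intersection of divisors of classes $\delta L,d_2L,\dots,d_cL$ gives equality in (2) and (3). So, for a given type and degree, complete intersections impose the fewest conditions and have the largest genus. For finite subschemes we obtain the following form of Castelnuovo's lemma.

\begin{cor}\label{cor:cast}
Let $\Gamma\subset A$ be a finite subscheme imposing $h$ conditions on general translates of $L$. If
\[
\deg\Gamma>(L^g)\Bigl(1-\bigl(1-h/\chi(L)\bigr)^{1/g}\Bigr),
\]
then the divisors of class $L$ containing $\Gamma$ have a curve in common. The bound is sharp.
\end{cor}

The right hand side is at most $g!\,h$, and is asymptotic to $(g-1)!\,h$ as $h/\chi(L)\to0$.

We deduce Theorem \ref{thm} from a statement about arbitrary varieties. Let $X\subset\PP^N$ be an integral projective variety of dimension $g\ge1$, and let $d_1\le\dots\le d_c$ be positive integers. A subscheme $Z\subset X$ has \emph{type} $(d_1,\dots,d_c)$ if, for each $i$, the forms of degree $d_i$ vanishing on $Z$ cut out a subset of codimension at least $i$ in $X$. We denote the ordinary Hilbert function of $Z$ by $H_Z$.

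\begin{thm}\label{thm:gen}
There is a constant $C$, depending only on $X\subset\PP^N$, with the following property. For every closed subscheme $Z\subset X$ of type $(d_1,\dots,d_c)$ there is a profile $t$ such that
\begin{equation}\label{eq:gen}
\bigl|H_Z(k)-\deg(X)\,V_t(k)\bigr|\le C(k+1)^{g-1}\quad\text{for all integers }k\ge0 .
\end{equation}
Conversely, for every profile $t$ there is a subscheme $Z$ of this type satisfying \eqref{eq:gen}.
\end{thm}

It is essential that $C$ depends neither on $Z$ nor on the $d_i$. On an abelian variety this uniformity lets us remove the error term, by pulling back along multiplication maps.

Among earlier general estimates, the closest is the lower bound of Chardin--Philippon \cite{CP} for Hilbert functions, which is applied to abelian varieties in \cite{GM}. It starts in degree about $d_1+\dots+d_c$, whereas Theorem \ref{thm} applies in all degrees. Genus bounds in terms of the degree alone were found for curves in abelian varieties by Debarre \cite{debarre} and Pareschi--Popa \cite{PP}. For $X=\PP^g$, Theorem \ref{thm:gen} is a consequence of the Eisenbud--Green--Harris conjecture. For other $X$, applying the conjecture in $\PP^N$ brings the equations of $X$ into the regular sequence, and compares $Z$ with subschemes that need not lie on $X$. We do not use \cite{OAI}.

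Our results do not contain a Schottky statement. For $L=2\Theta$ and $h=g+1$, the threshold in Corollary \ref{cor:cast} is far above the value $g+2$ obtained in \cite{PP,GL} for theta-general subschemes. Also, the converse to Theorem \ref{thm}(1) holds only in the limit (Remark \ref{rem:converse}).

Theorem \ref{thm:gen} is proved in Section \ref{sec:key}, after the preliminaries of Section \ref{sec:prelim}. We reduce to positive characteristic and replace $Z$ by its Frobenius thickenings. A generic hyperplane and generic equations of $Z$, omitting the equation of lowest degree, cut out a single closed point over a function field. This forces the ideals of the thickenings to behave like monomial ideals. Theorem \ref{thm} is then deduced in Sections \ref{sec:macaulay} and \ref{sec:castelnuovo}.

Several ingredients come from elsewhere. The use of a generic point is a form of Harris's uniform position principle, and the summation proving (3) follows \cite{harris}. Measuring a filtered linear system by a volume is the method of Newton--Okounkov bodies \cite{KK,LM}. The limit over Frobenius powers is that of Trivedi's Hilbert--Kunz density function \cite{trivedi}, and we control it by a discriminant argument of Hochster--Huneke \cite{HH}. The use of multiplication maps goes back to Pardini \cite{pardini}.

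\section{Preliminaries}\label{sec:prelim}

The ground field $\kk$ is algebraically closed, of any characteristic. Inclusions and inverse images of subschemes are scheme theoretic. Multiplication by an integer $b$ on $A$ is denoted $b_A$, and $\equiv$ is numerical equivalence. We write $y_+=\max(y,0)$.

\subsection{Hilbert functions}

For a coherent sheaf $\F$ on $A$, let $h^i_\gen(\F)$ be the minimum of $h^i(\F\otimes\alpha)$ over $\alpha\in\Pic^0(A)$. It is attained for general $\alpha$.

\begin{lem}\label{lem:isog}
We have $h^i_\gen(b_A^*\F)=b^{2g}h^i_\gen(\F)$ for all $b\ge1$.
\end{lem}

\begin{proof}
Let $\P$ be the Poincar\'e bundle and let $G\subset\Pic^0(A)$ be the $b$-torsion subscheme, of length $b^{2g}$. Then $b_{A*}\O_A\cong p_{1*}(\P|_{A\times G})$ by \cite[(3.4)]{mukai}. Hence
\[
H^i\bigl(A,b_A^*(\F\otimes\alpha)\bigr)\cong H^i\bigl(A\times(\alpha+G),\,p_1^*\F\otimes\P\bigr).
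\]
For general $\alpha$, all the sheaves $R^jp_{2*}(p_1^*\F\otimes\P)$ are locally free near $\alpha+G$, and the claim follows by base change.
\end{proof}

\begin{deff}[\cite{BPS,JP,caucci}]
For rational $x$, choose $b\ge1$ such that $b^2x$ is an integer, and put
\[
h^0_\F(x)=b^{-2g}\,h^0_\gen\bigl(b_A^*\F\otimes L^{b^2x}\bigr).
\]
The \emph{Hilbert function} of $Z\subset A$ is
\[
\varphi_Z(x)=\chi(L)x^g-h^0_{\I_Z}(x)\qquad(x>0).
\]
\end{deff}

This is independent of $b$, by Lemma \ref{lem:isog} and the relation $b_A^*L\equiv b^2L$. When $x$ is an integer, $\varphi_Z(x)$ is the codimension of $H^0(\I_Z\otimes L^x\otimes\alpha)$ in $H^0(L^x\otimes\alpha)$ for general $\alpha$. For a finite subscheme $\Gamma$, the difference $\deg\Gamma-\varphi_\Gamma(x)$ is the superabundance of \cite{GL}.

Every $L\otimes\alpha$ has a nonzero section. Multiplying by it, we see that $h^0_\F$ is nondecreasing when $\F$ is torsion free, and that in this case
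\begin{equation}\label{eq:sandwich}
h^0_\F\Bigl(\frac{k}{b^2}\Bigr)\le b^{-2g}\,h^0(b_A^*\F\otimes L^k)\le h^0_\F\Bigl(\frac{k+1}{b^2}\Bigr)
\end{equation}
for all integers $k$.

\begin{ex}\label{ex:div}
Let $D$ be any divisor. The polynomial $\chi(xL-D)$ has real roots $\lambda_1,\dots,\lambda_g$, and $xL-D$ is ample exactly when $x$ exceeds all of them \cite[\S16]{mumford}. A general twist of a nonample line bundle has no sections. Therefore
\begin{equation}\label{eq:amgm}
h^0_{\O(-D)}(x)=\chi(L)\prod_{i=1}^g(x-\lambda_i)_+\le\chi(L)(x-\lambda)_+^g,
\end{equation}
where $\lambda=(D\cdot L^{g-1})/(L^g)$ is the mean of the roots. If equality holds for some $x>\lambda$, then all the roots coincide, and $D\equiv\lambda L$ by the Hodge index theorem.
\end{ex}

\begin{ex}\label{ex:ci}
Let $Z$ be a complete intersection of divisors of classes $\delta L$, $d_2L,\dots,d_cL$, with $0<\delta\le d_1$. General twists of the terms in its Koszul resolution have cohomology only in degrees $0$ and $g$, also after pullback by $b_A$. Inclusion and exclusion then gives $\varphi_Z=(L^g)V_\delta$. Likewise, for general $\alpha$ the sheaf $\O_Z\otimes\alpha$ has cohomology only in degree $n=g-c$, and
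\[
\chi(\O_Z\otimes L^x)=\frac{(L^g)}{n!}\int_{[0,\delta]\times[0,d_2]\times\dots\times[0,d_c]}(x-|a|)^n\,da .
\]
Thus $Z$ gives equality in parts (2) and (3) of Theorem \ref{thm}.
\end{ex}

\subsection{Profiles}

In this subsection $g\ge1$ is arbitrary. Profiles always refer to a sequence $d=(d_1,\dots,d_c)$. Let $\Delta(t)$ be the region in \eqref{eq:V} without the condition $|a|\le x$. It is stable under decreasing the coordinates.

Rescaling $\Delta(t)$ by $1/q$ gives the region of a profile for $d/q$, with volume function $q^{-g}V_t(qx)$.

\begin{lem}\label{lem:helly}
Let $t_j$ be a profile for $(d_1^{(j)},\dots,d_c^{(j)})$, where $d_i^{(j)}\to d_i$ as $j\to\infty$. Then a subsequence of the functions $V_{t_j}$ converges locally uniformly to $V_t$, for some profile $t$ for $(d_1,\dots,d_c)$.
\end{lem}

\begin{proof}
By Helly's selection theorem, a subsequence of the $t_j$ converges pointwise in $[0,\infty]$ to a nonincreasing function $t$. The indicator functions of the regions $\Delta(t_j)$ then converge almost everywhere to that of $\Delta(t)$. Apply dominated convergence.
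\end{proof}

An \emph{order ideal} is a subset $S\subset\NN^g$ that is stable under decreasing the coordinates. We write $S_{\le k}$ for the set of $a\in S$ with $|a|\le k$.

\begin{lem}\label{lem:CL}
Suppose that $d_1,\dots,d_c$ are integers, and let
\[
Q=\{a\in\NN^g\mid a_i<d_i\text{ for all }i\}.
\]
For every order ideal $S\subset Q$ there is a profile $t$ such that
\[
\#S_{\le k}=V_t(k)+O\bigl((k+1)^{g-1}\bigr).
\]
Conversely, for every profile there is such an order ideal. The implied constant depends only on $g$.
\end{lem}

\begin{proof}
Given $t$, the set $S(t)=\{a\in Q\mid a_1<t(|a|)\}$ is an order ideal. The volume of $\Delta(t)\cap\{|a|\le k\}$ lies between the number of its lattice points with positive coordinates and the number of all its lattice points. A lattice point of $\Delta(t)$ outside $S(t)$ satisfies $a_1=t(|a|)$ or some equation $a_i=d_i$. Since $t$ is nonincreasing, the first equation has at most one solution for given $a_2,\dots,a_g$. So $S(t)$ satisfies the estimate.

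Now let $S$ be given. The theorem of Clements--Lindstr\"om \cite{CL} says that replacing the elements of $S$ of each degree by the same number of lexicographically smallest elements of $Q$ of that degree produces an order ideal. Make this replacement. Let $t(x)$ be the least value of $b_1$ among the $b\in Q\setminus S$ with $|b|\le x$, or $d_1$ if there are none. This is a profile, and $S(t)\subset S$.

Suppose $a\in Q$ has $a_1>t(|a|)$. There is $b\in Q\setminus S$ with $b_1<a_1$ and $|b|\le|a|$. Increase $b$ inside $Q$ until $|b|=|a|$, using the first coordinate only when all the others are maximal. The result is not in $S$ and is lexicographically at most $a$, so $a\notin S$. Thus $S$ and $S(t)$ differ only in points with $a_1=t(|a|)$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $c\ge1$, let $n=g-c$ and let $t$ be a profile. Then
\[
\lim_{x\to\infty}n!\,V_t(x)/x^n=\delta\,d_2\cdots d_c
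\]
for some $\delta\in[0,d_1]$, and $V_t\ge V_\delta$. If $V_t(x)=V_\delta(x)$ for one $x$ with $\delta<x<\delta+d_2+\dots+d_g$, then $V_t=V_\delta$.
\end{lem}

\begin{proof}
If $n>0$, then $\delta=\lim_{x\to\infty}t(x)$, and $t\ge\delta$ everywhere. If $n=0$, then $\delta$ is determined by $\vol\Delta(t)=\vol\Delta(\delta)$. In both cases $W=V_t-V_\delta$ is nondecreasing where $t\ge\delta$, and nonincreasing where $t\le\delta$. It vanishes at $0$, and also for large $x$ if $n=0$. Hence $W\ge0$.

Let $x$ be in the stated range. If $t(x)>\delta$, then $\Delta(t)$ contains $\Delta(\delta)$ in the region $|a|\le x$. The difference has positive volume there because $x>\delta$, so $W(x)>0$. If $t(x)<\delta$, then $n=0$ and $\Delta(\delta)$ contains $\Delta(t)$ in the region $|a|\ge x$. The difference has positive volume there because $x<\delta+d_2+\dots+d_g$, so again $W(x)>0$. Therefore $W(x)=0$ forces $t(x)=\delta$. Then $W$ attains its maximum at $x$, and $W=0$.
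\end{proof}

\section{Frobenius thickenings and generic equations}\label{sec:key}

In this section we prove Theorem \ref{thm:gen}. Let $R$ be the homogeneous coordinate ring of $X$, and let $I\subset R$ be the saturated ideal of a subscheme $Z$ of type $(d_1,\dots,d_c)$.

\subsection{Generic equations}

For $1\le i\le c$ put $e_i=d_i$ and $\Lambda_i=I_{d_i}$. For $i=0$ and for $c<i\le g$ put $e_i=1$ and $\Lambda_i=R_1$. Let $K$ be the function field of the affine space $T=\Lambda_0\times\dots\times\Lambda_g$, and let
\[
F_i\in\Lambda_i\otimes_\kk K\subset R_K=R\otimes_\kk K
\]
be the tautological forms, of degree $e_i$. It is important that we do not pass to the algebraic closure of $K$.

\begin{lem}\label{lem:generic}
The forms $F_0,\dots,F_g$ have no common zero on $X_K$. The subscheme $\Sigma\subset X_K$ defined by $F_0,F_2,\dots,F_g$ is the spectrum of a field, of degree $s=e_2\cdots e_g\deg(X)$ over $K$.
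\end{lem}

\begin{proof}
Let $B_i$ be the base locus of $\Lambda_i$ for $1\le i\le c$, and put $B_0=X$ and $B_{c+1}=\emptyset$. Then $B_j\supset B_{j+1}$ and $\dim B_j\le g-j$. At a point of $B_j\setminus B_{j+1}$, the vanishing of all $g+1$ forms imposes $g+1-j$ independent linear conditions on $T$. So the incidence set in $X\times T$ has dimension less than $\dim T$, which proves the first claim.

In particular $\Sigma$ misses the hypersurface $F_1=0$. It is therefore finite and disjoint from $B_1$, and it is nonempty because $\dim X=g$. On $U=X\setminus B_1$, all the systems $\Lambda_i$ are base point free. Hence the subscheme of $U\times T$ defined by $F_0,F_2,\dots,F_g$ is a vector bundle over $U$, and so it is integral. Its generic fibre over $T$ is $\Sigma$. Thus $\Sigma$ is the generic point of this vector bundle. It lies over the generic point of $X$, where $X$ is smooth, so its degree is given by B\'ezout's theorem.
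\end{proof}

\subsection{The key lemma}

\begin{lem}\label{lem:key}
Let $q\ge1$, and let $J\subset R_K$ be a homogeneous ideal containing $F_0,F_1^q,\dots,F_c^q$. Then there is an order ideal $S\subset\NN^g$, whose elements satisfy $a_i<qd_i$ for $i\le c$, such that
\[
\sum_{j\le k}\dim_K(R_K/J)_j=\deg(X)\cdot\#S_{\le k}+O\bigl((k+1)^{g-1}\bigr).
\]
The implied constant may depend on $F_0,\dots,F_g$, but not on $q$ or $J$.
\end{lem}

\begin{proof}
Let $B=R_K/(F_0,F_2,\dots,F_g)$, so that $\Proj B=\Sigma$. Choose $k_0$ such that $B_k=H^0(\Sigma,\O(k))$ for all $k\ge k_0$. By Lemma \ref{lem:generic}, this is a one dimensional vector space over the field $H^0(\Sigma,\O)$.

For a homogeneous ideal $\fa\subset B$, let $m(\fa)\in\NN\cup\{\infty\}$ be the least $m\ge0$ such that $\fa_{k_0+m}\ne0$. A nonzero element of degree $k_0+m$ generates $B_k$ for all $k\ge2k_0+m$. Hence $(B/\fa)_k$ has dimension $s$ for $k_0\le k<k_0+m(\fa)$, and is zero for $k\ge2k_0+m(\fa)$. It follows that
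\begin{equation}\label{eq:onedim}
\sum_{j\le k}\dim_K(B/\fa)_j=s\cdot\min\bigl(k+1,m(\fa)\bigr)+O(1)\qquad(k\ge0),
\end{equation}
uniformly in $\fa$.

Order the multi-indices $\beta=(\beta_2,\dots,\beta_g)\in\NN^{g-1}$ first by the sum of their entries and then lexicographically. Write $F^\beta=\prod F_i^{\beta_i}$, a form of degree $e\cdot\beta=\sum e_i\beta_i$. Let $J^{\ge\beta}$ be the ideal generated by $J$ and the $F^\gamma$ with $\gamma\ge\beta$, and define $J^{>\beta}$ similarly. These ideals give a filtration of $R_K/J$ that is finite in each degree.

The quotient $J^{\ge\beta}/J^{>\beta}$ is generated by $F^\beta$ and is annihilated by $F_0,F_2,\dots,F_g$. Thus
\[
J^{\ge\beta}/J^{>\beta}\cong(B/\fa_\beta)(-e\cdot\beta),
\]
where $\fa_\beta$ is the image in $B$ of $(J^{>\beta}:F^\beta)$. The numbers $m_\beta=m(\fa_\beta)$ have three properties.
\begin{enumerate}
\item[(i)] We have $m_{\beta+\gamma}\le m_\beta$. Indeed $F^\gamma J^{>\beta}\subset J^{>\beta+\gamma}$, so $\fa_\beta\subset\fa_{\beta+\gamma}$.
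\item[(ii)] If $\beta_i\ge q$ for some $2\le i\le c$, then $F^\beta\in J$, so $m_\beta=0$.
\item[(iii)] If $c\ge1$, then $m_\beta\le qd_1$. Indeed $\fa_\beta$ contains $F_1^qB_{k_0}$, which is nonzero because $F_1$ does not vanish on $\Sigma$.
\end{enumerate}
For $a\in\NN^g$ let $\beta(a)=(\lfloor a_2/e_2\rfloor,\dots,\lfloor a_g/e_g\rfloor)$, and put
\[
S=\{a\in\NN^g\mid a_1<m_{\beta(a)}\}.
\]
This is an order ideal by (i), and it satisfies the required bounds by (ii) and (iii).

Fix $\beta$ with $e\cdot\beta\le k$. The number of $a\in S_{\le k}$ with $\beta(a)=\beta$ is
\[
e_2\cdots e_g\cdot\min(k-e\cdot\beta+1,m_\beta)+O(1).
\]
By \eqref{eq:onedim} and the value of $s$, the dimension of $J^{\ge\beta}/J^{>\beta}$ in degrees at most $k$ is $\deg(X)$ times this number, up to $O(1)$. There are at most $(k+1)^{g-1}$ such $\beta$, and no other $\beta$ contributes to either side. Summing proves the lemma.
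\end{proof}

\subsection{Frobenius thickenings}

The constant in Lemma \ref{lem:key} depends on $Z$. We eliminate it by a limit over Frobenius powers, at the price of an error that depends only on $X$.

Choose general linear forms $x_0,\dots,x_g$, so that $R$ is finite over the polynomial ring $P=\kk[x_0,\dots,x_g]$ and $\Frac R$ is separable over $\Frac P$, of degree $\deg(X)$. Choose a basis of this field extension consisting of homogeneous elements $r_i\in R$. Its discriminant
\[
\rho=\det\bigl(\Tr(r_ir_j)\bigr)\in P
\]
is nonzero and homogeneous, of degree $C_0=2\sum\deg r_i$. These choices do not involve $Z$.

Suppose that $\kk$ has characteristic $p>0$, and let $q$ be a power of $p$. Let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$, and let $I^{(q)}$ denote its saturation.

\begin{lem}[{compare \cite[\S6]{HH}}]\label{lem:frob}
For all integers $k$,
\[
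\dim I_{k-g}\le q^{-g}\dim I^{(q)}_{qk}\le\dim I_{k+C_0}.
\]
\end{lem}

\begin{proof}
Let $R^{1/q}$ be the ring of $q$-th roots of elements of $R$, graded by $\frac1q\mathbb{Z}$. Let $M\subset R^{1/q}$ be the saturation of $IR^{1/q}$. As $\kk$ is perfect, $\dim M_k=\dim I^{(q)}_{qk}$.

By separability, $\Frac R$ and $\Frac P^{1/q}$ are linearly disjoint over $\Frac P$. Comparing degrees, their compositum is $\Frac R^{1/q}$. Hence the subring $R'=R[P^{1/q}]$ is a free $R$-module, with basis the monomials
\[
x_0^{a_0/q}\cdots x_g^{a_g/q},\qquad 0\le a_i<q.
\]
Exactly $q^g$ of these have integral degree, and those degrees lie between $0$ and $g$. Since $\dim I_k$ is nondecreasing in $k$, we get
\begin{equation}\label{eq:free}
q^g\dim I_{k-g}\le\dim(IR')_k\le q^g\dim I_k .
\end{equation}

The $r_i$ also form a basis of $\Frac R^{1/q}$ over $\Frac P^{1/q}$, with the same discriminant. As $R^{1/q}$ is integral over the normal ring $P^{1/q}$, Cramer's rule applied to traces gives
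\[
\rho R^{1/q}\subset\bigoplus_iP^{1/q}r_i\subset R'.
\]
The submodule $IR'$ is saturated in $R'$, because $I$ is saturated and $R'$ is free. Therefore $\rho M\subset IR'\subset M$, and the claim follows from \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For a profile $t$, put
\[
\iota_t(x)=\deg(X)\Bigl(\frac{x^g}{g!}-V_t(x)\Bigr)\quad(x\ge0),\qquad \iota_t(x)=0\quad(x<0).
\]
We will find $t$ such that
\begin{equation}\label{eq:shift}
\iota_t(k-C_0)\le\dim I_k\le\iota_t(k+g)\quad\text{for all integers }k\ge0 .
\end{equation}
This implies \eqref{eq:gen}. Indeed, the increments of $\iota_t$ lie between $0$ and those of $\deg(X)x_+^g/g!$, and $\dim R_k=\deg(X)k^g/g!+O((k+1)^{g-1})$.

Suppose first that $\kk$ has characteristic $p>0$. Apply Lemma \ref{lem:key} to $J=I^{(q)}R_K+(F_0)$, which contains $F_1^q,\dots,F_c^q$. The generic linear form $F_0$ is a nonzerodivisor modulo the saturated ideal $I^{(q)}R_K$, so
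\[
\dim(R/I^{(q)})_k=\sum_{j\le k}\dim_K(R_K/J)_j .
\]
By Lemmas \ref{lem:key} and \ref{lem:CL}, there is a profile $t_q$ for $(qd_1,\dots,qd_c)$ such that
\[
\dim(R/I^{(q)})_k=\deg(X)V_{t_q}(k)+O\bigl((k+1)^{g-1}\bigr),
\]
with a constant independent of $q$. Rescale by $1/q$ and apply Lemma \ref{lem:helly}. We obtain a profile $t$ for $(d_1,\dots,d_c)$ such that
\[
q^{-g}\dim I^{(q)}_{qk}\longrightarrow\iota_t(k)\quad\text{for all integers }k
\]
along a sequence of powers of $p$. Lemma \ref{lem:frob} now gives \eqref{eq:shift}.

In characteristic zero, choose a linear form $\ell$ that is a nonzerodivisor on $R/I$. Spread out $R$, $I$, $\ell$, the $x_i$ and the $r_i$ over a finitely generated subring of $\kk$. After localizing this subring, we may assume by generic freeness that all graded pieces of $R$, $R/I$ and $R/(I,\ell)$ are free over it.

Take the geometric fibre at a general closed point, which has positive characteristic. There $R$ is still a domain, finite and generically separable over $P$, with the $r_i$ as a basis and with $\rho\ne0$. The Hilbert functions of $R$ and $I$ are unchanged. The form $\ell$ is still a nonzerodivisor on $R/I$, so $I$ is still saturated, and its type is preserved. Hence \eqref{eq:shift} for this fibre is \eqref{eq:shift} for $Z$, with the same $C_0$.

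For the converse, let $S$ be the order ideal attached to $t$ by Lemma \ref{lem:CL}. Let $M\subset P$ be generated by the monomials $x_1^{a_1}\cdots x_g^{a_g}$ with $a\notin S$. This ideal is saturated, and $\dim(P/M)_k=\#S_{\le k}$. Let $I$ be the saturation of $MR$. It contains $x_1^{d_1},\dots,x_c^{d_c}$, so it defines a subscheme of the required type. From $\rho R\subset\bigoplus Pr_i$ we get $\rho I\subset\bigoplus Mr_i\subset I$. Therefore
\[
\deg(X)\dim M_{k-C_0}\le\dim I_k\le\deg(X)\dim M_{k+C_0},
\]
which gives \eqref{eq:gen}.
\end{proof}

\section{Macaulay}\label{sec:macaulay}

We return to abelian varieties. Theorem \ref{thm} is unchanged if $L$ is replaced by $L^3$ and $x$, $\delta$ and the $d_i$ are divided by $3$. In its proof we may therefore assume that $L$ is very ample, and we embed $A$ by $|L|$.

For $b\ge2$, put $Z_b=b_A^{-1}(Z)$ and
\[
d_i(b)=b\bigl(\lfloor bd_i\rfloor+1\bigr),\qquad 1\le i\le c.
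\]
Then $d_i(b)/b^2\to d_i$ as $b\to\infty$.

\begin{lem}\label{lem:type}
For large $b$, the subscheme $Z_b\subset A$ has type $(d_1(b),\dots,d_c(b))$.
\end{lem}

\begin{proof}
Let $D\supset Z$ be an effective divisor with $d_iL-D$ nef. The class
\[
d_i(b)L-b_A^*D\equiv b\bigl((\lfloor bd_i\rfloor+1)L-bD\bigr)
\]
is $b$ times an ample class. As $b\ge2$, every line bundle in this class is globally generated. For large $b$, all sections of $L^{d_i(b)}$ are restrictions of forms. So the forms of degree $d_i(b)$ vanishing on $Z_b$ have no common zero outside $b_A^{-1}(D)$. This holds for all such $D$, and $b_A$ is finite.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm}]
Apply Theorem \ref{thm:gen} to the subschemes $Z_b$ of the fixed variety $A$. We obtain profiles $t_b$ for $(d_1(b),\dots,d_c(b))$ such that
\[
h^0(b_A^*\I_Z\otimes L^k)=\chi(L)k^g-(L^g)V_{t_b}(k)+O(k^{g-1})\qquad(k\ge1),
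\]
with a constant independent of $b$. By Lemma \ref{lem:helly}, along a subsequence the functions $b^{-2g}V_{t_b}(b^2x)$ converge locally uniformly to $V_t(x)$, where $t$ is a profile for $(d_1,\dots,d_c)$.

Fix a rational $x>0$. By \eqref{eq:sandwich} and the monotonicity of $h^0_{\I_Z}$,
\[
h^0\bigl(b_A^*\I_Z\otimes L^{\lfloor b^2x\rfloor-1}\bigr)\le b^{2g}h^0_{\I_Z}(x)\le h^0\bigl(b_A^*\I_Z\otimes L^{\lceil b^2x\rceil}\bigr).
\]
After division by $b^{2g}$, both outer terms tend to $\chi(L)x^g-(L^g)V_t(x)$ along the subsequence. Hence $\varphi_Z(x)=(L^g)V_t(x)$.
\end{proof}

\begin{rem}\label{rem:converse}
Not every profile occurs, since $\varphi_Z$ takes integer values at integers. Every profile does occur in the limit. Indeed, apply the converse part of Theorem \ref{thm:gen} to the profile $x\mapsto Nt(x/N)$, and use \eqref{eq:sandwich} with $b=1$. This produces subschemes $W_N\subset A$ of numerical type $(\lceil Nd_1\rceil,\dots,\lceil Nd_c\rceil)$ with
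\[
N^{-g}\varphi_{W_N}(Nx)\longrightarrow(L^g)V_t(x).
\]
So part (1) describes exactly the limits of rescaled Hilbert functions on $A$.
\end{rem}

\section{Castelnuovo}\label{sec:castelnuovo}

The inequality in part (2) follows quickly from part (1). For the case of equality, we need to recognize a divisor from the growth of an ideal.

\begin{lem}\label{lem:persist}
Let $\delta>0$, and suppose that $h^0_{\I_Z}(x)=\chi(L)(x-\delta)^g$ for all rational $x$ in some interval $(\delta,\delta+2\varepsilon)$. Then $Z$ lies on a divisor of class $\delta L$.
\end{lem}

\begin{proof}
We may take $\varepsilon$ rational. Choose $x\in(\delta,\delta+\varepsilon)$ such that $b^2x$ is an integer for some $b$ invertible in $\kk$. Consider the divisors of the nonzero sections of $b_A^*\I_Z\otimes L^{b^2x}\otimes\alpha$, where $\alpha$ runs through the open set on which $h^0$ is minimal. They form an irreducible family, stable under translation by $b$-torsion points. The largest effective divisor contained in all of them is therefore of the form $b_A^*D$. Put $\lambda=(D\cdot L^{g-1})/(L^g)$. By \eqref{eq:amgm},
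\begin{equation}\label{eq:fixed}
\chi(L)(x-\delta)^g=h^0_{\I_Z}(x)\le h^0_{\O(-D)}(x)\le\chi(L)(x-\lambda)_+^g,
\end{equation}
so $\lambda\le\delta$.

Choose a member $G_1$ of the family, and then a member $G_2$ having the least possible multiplicity along each component of $G_1$. Their common part is $b_A^*D$, so there is an exact sequence
\[
0\to\O(b_A^*D-G_1-G_2)\to\O(-G_1)\oplus\O(-G_2)\to b_A^*\I_Z .
\]
Count sections in degree $b^2(x+\varepsilon)$, and bound the first term by \eqref{eq:amgm}. After dividing by $b^{2g}\chi(L)$ we find
\[
(x+\varepsilon-\delta)^g\ge2\varepsilon^g-(\varepsilon-x+\lambda)_+^g .
\]
Now let $x$ decrease to $\delta$, with $\varepsilon$ fixed. The divisor $D$ may vary, but this inequality forces $\lambda\to\delta$. Since $\lambda(L^g)$ is an integer, we have $\lambda=\delta$ for $x$ close to $\delta$.

For such $x$, both inequalities in \eqref{eq:fixed} are equalities. The second gives $D\equiv\delta L$, by Example \ref{ex:div}. The first says that, for general $\alpha$, the divisor $b_A^*D+G$ contains $Z_b$ for every member $G$ of the ample system $|L^{b^2x}(-b_A^*D)\otimes\alpha|$. As $\alpha$ varies, these $G$ have no common point. Hence $Z_b\subset b_A^*D$, and so $Z\subset D$.
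\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm}]
Let $t$ be the profile given by part (1). For large integers $x$ we have $\varphi_Z(x)=\chi(\O_Z\otimes L^x)$, a polynomial with leading term $(L^n\cdot Z)x^n/n!$. So the number $\delta$ in Lemma \ref{lem:compare} is the one in the theorem. That lemma gives $\delta\le d_1$ and the inequality. It also shows that equality at one $x$ in the stated range implies $\varphi_Z=(L^g)V_\delta$.

Suppose that $\varphi_Z=(L^g)V_\delta$. If $\delta<d_1$, then
\begin{equation}\label{eq:principal}
h^0_{\I_Z}(x)=\chi(L)(x-\delta)^g\qquad\text{for }\delta<x<d_2,
\end{equation}
and Lemma \ref{lem:persist} applies.

If $\delta=d_1$, then by assumption $Z$ lies on a divisor $D$ with $\delta L-D$ nef. The roots $\lambda_i$ of Example \ref{ex:div} are then at most $\delta$. Every point of $\RR^g_{\ge0}$ outside $\Delta(\delta)$ has a coordinate greater than $\delta$, so for $x>\delta$
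\[
\chi(L)\prod_{i=1}^g(x-\lambda_i)=h^0_{\O(-D)}(x)\le h^0_{\I_Z}(x)\le g\,\chi(L)(x-\delta)^g .
\]
Letting $x\to\delta$, we see that all $\lambda_i$ equal $\delta$. Thus $D\equiv\delta L$.
\end{proof}

\begin{rem}
Suppose that equality holds in part (2), that $d_1<d_2$, and that $Z$ lies in a complete intersection $D_1\cap\dots\cap D_c$ with $D_i\equiv d_iL$. Then $Z$ is itself a complete intersection. Indeed, \eqref{eq:principal} holds, so the ideals $\O(-D)\subset\I_Z$ have the same function $h^0$ on the interval $(d_1,d_2)$. As $\O(-D_1)\subset\I_Z$, the last step in the proof of Lemma \ref{lem:persist} gives $D\le D_1$. Thus $D\cap D_2\cap\dots\cap D_c$ is a complete intersection containing $Z$. It has the same dimension and degree as $Z$ and no embedded components, so it equals $Z$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:cast}]
Suppose that the divisors of class $L$ containing $\Gamma$ have finite intersection. Then $\Gamma$ has numerical type $(1,\dots,1)$, with $c=g$ and $\delta=\deg\Gamma/(L^g)\le1$. Part (2) at $x=1$ gives
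\[
h\ge\chi(L)\bigl(1-(1-\delta)^g\bigr),
\]
contrary to the assumption on $\deg\Gamma$. By Example \ref{ex:ci}, equality holds here for a complete intersection of divisors of classes $\delta L,L,\dots,L$ with $\delta\le1$. Such a subscheme is cut out by divisors of class $L$, so the bound is sharp.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem \ref{thm}]
For $n=0$ both sides equal $\deg Z$, so assume $n\ge1$. Extend the ground field so as to have hyperplanes $H_1,\dots,H_n$ whose coefficients are algebraically independent over the original field. Then $Y=A\cap H_1\cap\dots\cap H_n$ is smooth and irreducible, of dimension $c$ and degree $(L^g)$. For each $b$, the equations of the $H_j$ form a regular sequence on $\O_{Z_b}$. By Lemma \ref{lem:type}, for large $b$ the finite subscheme $\Gamma_b=Z_b\cap Y$ has type $(d_1(b),\dots,d_c(b))$ in $Y$. Its degree is $b^{2c}(L^n\cdot Z)$. Put
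\[
\omega_b(k)=\deg\Gamma_b-H_{\Gamma_b}(k).
\]

Write $Z^j=Z_b\cap H_{j+1}\cap\dots\cap H_n$. The restriction sequences give
\begin{align*}
h^1(\O_{Z^1}(k-1))&\le h^1(\O_{Z^1}(k))+\omega_b(k),\\
h^j(\O_{Z^j}(k-1))&\le h^j(\O_{Z^j}(k))+h^{j-1}(\O_{Z^{j-1}}(k))\qquad(j\ge2).
\end{align*}
Summing over $k$ and using Serre vanishing, we obtain
\begin{equation}\label{eq:harris}
h^n(\O_{Z_b})\le\sum_{k\ge1}\binom{k-1}{n-1}\omega_b(k).
\end{equation}

The scheme $\Gamma_b$ lies in a finite complete intersection in $Y$ of forms of degrees $d_i(b)$. By the Koszul complex, $\omega_b(k)=0$ for $k\ge k_b=\sum d_i(b)+C_1$, where $C_1$ depends only on $Y$. Note that $k_b=O(b^2)$.

Apply Theorem \ref{thm:gen} to $\Gamma_b\subset Y$, so that volumes are now taken in $\RR^c$. It gives a profile $t_b$ with
\[
H_{\Gamma_b}(k)=(L^g)V_{t_b}(k)+O(b^{2c-2})\qquad(0\le k\le k_b).
\]
Let $Q_b=[0,\delta_b]\times[0,d_2(b)]\times\dots\times[0,d_c(b)]$ be the box with the same volume as $\Delta(t_b)$. Taking $k=k_b$ shows that $(L^g)\vol Q_b=\deg\Gamma_b+O(b^{2c-2})$, so $\delta_b/b^2\to\delta$. By Lemma \ref{lem:compare},
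\[
\omega_b(k)\le(L^g)\vol\{a\in Q_b\mid |a|>k\}+O(b^{2c-2})\qquad(1\le k\le k_b).
\]
Insert this in \eqref{eq:harris}, and use $\sum_{1\le k<y}\binom{k-1}{n-1}\le y^n/n!$. Together with Lemma \ref{lem:isog}, this yields
\[
b^{2g}\,h^n_\gen(\O_Z)\le h^n(\O_{Z_b})\le\frac{(L^g)}{n!}\int_{Q_b}|a|^n\,da+O(b^{2g-2}).
\]
Divide by $b^{2g}$ and let $b\to\infty$.
\end{proof}

\begin{rem}
For a one dimensional subscheme $Z$, possibly reducible or nonreduced, part (3) gives
\[
2p_a(Z)-2\le(\delta+d_2+\dots+d_{g-1})\,(L\cdot Z).
\]
In characteristic zero, let $Z$ be integral of any dimension, with a resolution $\widetilde Z$. Then $\chi(\omega_{\widetilde Z})=h^0(\omega_{\widetilde Z}\otimes\alpha)$ for general $\alpha$, by generic vanishing \cite{GLaz}. The direct image of $\omega_{\widetilde Z}$ embeds in the dualizing sheaf of $Z$, so this number is at most $h^n_\gen(\O_Z)$. Hence the right hand side of part (3) also bounds $\chi(\omega_{\widetilde Z})$, with equality for smooth complete intersections of classes $\delta L,d_2L,\dots,d_cL$.
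\end{rem}

\end{document}
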